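# A Clifford theorem for curves on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a smooth projective curve of genus $g\ge1$ and let $X$ be a minuscule homogeneous space or a quadric. We bound the dimension of the scheme of degree $d$ morphisms from $C$ to $X$ by an explicit function of $d$ and $g$. Hyperelliptic curves attain the bound in every even degree. We deduce the exact degree from which this scheme is irreducible of the expected dimension for all curves of genus $g$, and we show that it is then normal. For isotropic Grassmann varieties and adjoint varieties we obtain a bound linear in $g$, in most cases with the optimal slope.

## Introduction

Let $C$ be a smooth projective complex curve of genus $g\ge 1$, and let $X=G/P$ be a rational homogeneous space of Picard number one and index $c_1(X)$. Every component of the scheme $\mathbf{Hom}_d(C,X)$ of degree $d$ morphisms has at least the expected dimension
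$$\mathrm{vd}=c_1(X)d-(g-1)\dim X .$$
For $g=1$ and $X$ minuscule, a quadric or adjoint, Pasquier and Perrin [PP] gave explicit degrees from which this scheme is irreducible of dimension $\mathrm{vd}$. We find the optimal degree in every genus for the spaces of Table 1.

**Theorem 0.1.** *Let $X$ be in Table 1. For $d\ge d(X,g)$ and every curve $C$ of genus $g$, the scheme $\mathbf{Hom}_d(C,X)$ is an irreducible normal local complete intersection of dimension $\mathrm{vd}$.*

*For $d=d(X,g)-1$ and $C$ hyperelliptic, it is reducible or of larger dimension. If $X=\mathbb G(k,n)$, this failure occurs for every curve.*

Elliptic curves count as hyperelliptic. Theorem 0.1 comes from an estimate valid in all degrees, which plays for these spaces the role of the theorems of Riemann–Roch and Clifford. Let $r$ be the rank of $X$ as a Hermitian symmetric space. Set $\theta_0=0$ and $\theta_r=g\dim X-c_1(X)d/2$, and take the other $\theta_j$ from Table 1.

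**Theorem 0.2.** *Let $X$ be in Table 1. For every curve $C$ of genus $g$ and every $d$,*
$$\dim\mathbf{Hom}_d(C,X)\le \mathrm{vd}+\max_{0\le j\le r}\theta_j .$$
*Equality holds if $C$ is hyperelliptic and $d>0$ is even.*

| $X$ | $\dim X$ | $c_1(X)$ | $r$ | $\theta_j$ for $0<j<r$ | $d(X,g)$ |
|---|---|---|---|---|---|
| $\mathbb G(k,n)$, $2\le k\le n/2$ | $k(n-k)$ | $n$ | $k$ | $j((n-k)g+k-j-d)$ | $(n-k)g+k$ |
| $\mathbb G_Q(n,2n)$, $n\ge5$ | $n(n-1)/2$ | $2n-2$ | $\lfloor n/2\rfloor$ | $j(n(g+1)-2j-1-2d)$ | $\lceil n(g+1)/2\rceil-1$ |
| $\mathbb Q_n$, $n\ge5$ | $n$ | $n$ | $2$ | $1+(n-2)(g-d/2)$ | $2g+1$ |
| $E_6/P_1$ | $16$ | $12$ | $2$ | $8g+3-3d$ | $\lfloor 8g/3\rfloor+2$ |
| $E_7/P_7$ | $27$ | $18$ | $3$ | $\theta_1=12g+5-4d$, $\theta_2=24g+2-8d$ | $3g+2$ |

*Table 1. Minuscule spaces and quadrics, other than projective spaces and $\mathbb Q_3$.*

Here $\mathbb G_Q(k,n)$ and $\mathbb G_\omega(k,n)$ parametrise the isotropic $k$-dimensional subspaces of $\mathbb C^n$ for a quadratic and a symplectic form. We keep one component of $\mathbb G_Q(n,2n)$, and $\mathbb Q_n$ is the smooth $n$-dimensional quadric. Note that $\mathbb Q_4=\mathbb G(2,4)$ and $\mathbb Q_3=\mathbb G_\omega(2,4)$.

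For the other classical spaces and for the adjoint varieties we study the growth of the threshold with the genus.

**Theorem 0.3.** *Let $X$ be in Table 2. For $d>\sigma(X)(g+2)$ and every curve $C$ of genus $g$, the scheme $\mathbf{Hom}_d(C,X)$ is an irreducible normal local complete intersection of dimension $\mathrm{vd}$.*

*No bound $d>\sigma' g+O(1)$ with $\sigma'<\sigma(X)$ has this property, except possibly for $\mathbb G_Q(k,n)$ with $n$ odd and $3k>n-2$. In that case one needs $\sigma'\ge\sigma(X)/2$.*

| $X$ (with $k\ge2$ and $m=n-2k$) | $\sigma(X)$ |
|---|---|
| $\mathbb G_Q(k,n)$, $m\ge3$ | $\max\big(n-k-1,\ k(n-k-1)/(m-2)\big)$ |
| $\mathbb G_\omega(k,n)$, $m\ge2$ | $\max\big(n-k,\ k(n-k+1)/(m+2)\big)$ |
| $\mathbb G_\omega(k,2k)$ | $k$ |
| adjoint variety of $F_4,E_6,E_7,E_8$ | $2\dim X/c_1(X)=\frac{15}4,\ \frac{42}{11},\ \frac{66}{17},\ \frac{114}{29}$ |

*Table 2. Isotropic Grassmann varieties and exceptional adjoint varieties.*

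Apart from projective spaces, the two tables omit only eighteen spaces of Picard number one, all of exceptional type. We prove nothing about these.

**Remark 0.4.** (i) Irreducibility in large degree is known. For Grassmann varieties it is due to Bertram, Daskalopoulos and Wentworth [BDW]. Popa and Roth [PR] extended it to Quot schemes of arbitrary bundles, with effective bounds for stable bundles. Holla [Ho] proved it for all parabolic reductions, following Harder. Lagrangian and orthogonal Quot schemes are treated in [CCH1, CCH2]. These works do not give the optimal degree. The general dimension bound of [PR] reads $nd+k(n-k)$ for $\mathbb G(k,n)$. For curves on quadrics, see Ballico [Ba] and Lian [Li].

(ii) For $g=1$, Theorem 0.1 recovers the bounds of Bruguières [Br] and of [PP] in the first three rows of Table 1. It lowers the bound of [PP] for $E_7/P_7$ from $8$ to $5$. For $E_6/P_1$ it gives $4$, where [PP] lists $3$. Degree $3$ does fail: the cubics in the $29$-dimensional family of planes give a family of dimension $38>36$.

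The method of [PP] controls $H^1$ of homogeneous bundles through the linear span of the curve. We use instead the nilpotent Higgs fields dual to $H^1(C,f^*T_X)$, as in Laumon's global nilpotent cone [La]. Such a field confines $f$ to a bundle of smaller homogeneous spaces, and we iterate. Clifford's inequality loses something at each step because these bundles may be unstable. But instability also lowers the dimension of the preceding family, and the two effects cancel exactly. Differentiating a Harder–Narasimhan filtration along a family is the idea behind the Grauert–Mülich theorem; Lehmann, Riedl and Tanimoto [LRT] apply it to curves on Fano varieties.

Section 1 reduces the theorems to dimension estimates. Section 2 proves these estimates for Table 1, and Section 3 shows that they are optimal. Section 4 treats Table 2.

## 1. Reduction of the theorems

### 1.1. Connectedness

**Proposition 1.1.** *Let $d\ge2g$. Assume that the locus of morphisms $f$ with $H^1(C,f^*T_X)\ne0$ has dimension at most $\mathrm{vd}-2$. Then $\mathbf{Hom}_d(C,X)$ is an irreducible normal local complete intersection of dimension $\mathrm{vd}$.*

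*Proof.* Near $f$, the scheme is cut out by $h^1(f^*T_X)$ equations in a smooth variety of dimension $h^0(f^*T_X)$. The assumption therefore makes it a local complete intersection of dimension $\mathrm{vd}$, regular in codimension one, hence normal. It remains to see that it is non-empty and connected.

We use a fibration from [Pe]. Let $\alpha$ be the simple root defining $P$. Let $U$ be the open orbit of the parabolic subgroup which contains the opposite Borel subgroup and whose Levi factor has roots $\pm\alpha$. It contains the Schubert cells of codimension $0$ and $1$, so its complement has codimension at least $2$. A one-parameter subgroup contracts $U$ onto a line.

By [Kl], a general translate of any $f$ lands in $U$. Thus $f$ is connected to a morphism to this line. Finally $\mathbf{Hom}_d(C,\mathbb P^1)$ is a non-empty open subset of a projective bundle over $\mathrm{Pic}^d(C)$. ∎

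### 1.2. Clifford's inequality in families

Let $K$ be the canonical bundle of $C$. The *slopes* $x_i$ of a vector bundle $V$ are its Harder–Narasimhan slopes, repeated according to rank. We write $V^{\ge x}$ for the terms of the filtration. Put
$$\mathrm{cl}(V)=\tfrac12\deg V+\mathrm{rk}\,V,\qquad \eta(V)=\sum_i\max(0,\tfrac{x_i}2-g)=\max_{V'\subset V}\big(\tfrac12\deg V'-g\,\mathrm{rk}\,V'\big).$$
In exact sequences $\mathrm{cl}$ is additive and $\eta$ is subadditive. An injection $V\to W$ gives $\eta(V)\le\eta(W)$. The quotient $V/V^{\ge-2}$ has $\eta=0$, and
$$\mathrm{cl}(V/V^{\ge-2})=\sum_i\min(0,\tfrac{x_i}2+1).\tag{1}$$

**Lemma 1.2.** *If $V$ is generically generated by global sections, then $h^0(V)\le\mathrm{cl}(V)+\eta(V)$.*

*Proof.* All slopes are non-negative, and it suffices to treat each semistable factor. For slope in $[0,2g-2]$ we have $h^0\le\mathrm{cl}$ by Clifford's theorem for semistable bundles [BGN, Theorem 2.1]. For slope $x>2g-2$ we have $h^0=(x+1-g)\,\mathrm{rk}$. ∎

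A *family of sections* of a scheme over $C$ will mean an irreducible variety mapping injectively to the scheme of sections. We shrink families freely.

Let $\mathcal B\to C$ be a smooth morphism and let $\mathcal P\to\mathcal B$ be a principal bundle under a connected semisimple group $M$. Assume that $G$ acts on $\mathcal P$ over $C$ and commutes with $M$. Assume also that, for some open subset $\mathcal B^\circ\subset\mathcal B$, the group $G$ is transitive on the fibres of $\mathcal P|_{\mathcal B^\circ}\to C$.

**Lemma 1.3.** *Let $A$ be a family of sections of $\mathcal B$ meeting $\mathcal B^\circ$. Let $B$ and $F$ be the pull-backs of $T_{\mathcal B/C}$ and $\mathrm{ad}\,\mathcal P$ by a general member. Then*
$$\dim A\le\mathrm{cl}(B)+\eta(B)-\eta(F\otimes K).$$

*Proof.* Consider the Atiyah sequence $0\to F\to\mathrm{At}\to B\to0$, where $\mathrm{At}$ is the pull-back of $T_{\mathcal P/C}/M$. It is generically generated by the Lie algebra $\mathfrak g$. The connecting map sends the tangent space $TA\subset H^0(B)$ to $H^1(F)$ by the Kodaira–Spencer map.

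The Harder–Narasimhan filtration of $F$ extends over an open subset of $A$. The term $F^{\ge0}$ is a bundle of parabolic subalgebras [AB, §10], so it defines a parabolic reduction of this family of $M$-bundles. The Kodaira–Spencer map therefore lands in the image of $H^1(F^{\ge0})$, and it vanishes in $H^1(R)$, where $R=F/F^{\ge-2}$.

Thus $TA$ lifts to $H^0(\mathrm{At}/F^{\ge-2})$, and Lemma 1.2 gives $\dim A\le\mathrm{cl}(B)+\eta(B)+\mathrm{cl}(R)$. Since $F$ is self-dual, (1) gives $\mathrm{cl}(R)=-\eta(F\otimes K)$. ∎

## 2. Minuscule spaces and quadrics

The aim of this section is the following estimate.

**Proposition 2.1.** *Let $X$ be in Table 1 and let $Z\subset\mathbf{Hom}_d(C,X)$ be irreducible. If $b=h^1(f^*T_X)$ is positive for general $f\in Z$, then*
$$\dim Z+b\le\mathrm{vd}+2\max_{1\le j\le r}\theta_j .$$

### 2.1. Cotangent vectors

We recall the structure of a cominuscule variety $Y=M/P$ of rank $r$, with $M=\mathrm{Aut}^0(Y)$ (see [RRS] for the orbits). The cotangent space at the base point $o$ is the abelian nilradical $\mathfrak n$ of $\mathrm{Lie}\,P$. The $P$-orbits in $\mathfrak n$ are indexed by the *rank* $j\in[0,r]$. The orbit of rank $j$ contains $e_{\gamma_1}+\dots+e_{\gamma_j}$, where the $\gamma_i$ are strongly orthogonal long roots.

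The element $\gamma_1^\vee+\dots+\gamma_j^\vee$ defines a grading $\mathfrak m=\bigoplus_{|s|\le2}\mathfrak m_s$ with $\mathfrak m_2\subset\mathfrak n$. Let $Q$ be the parabolic subgroup with Lie algebra $\mathfrak m_{\ge0}$. Then $Y'=Q\cdot o$ is cominuscule of rank $r-j$, and is a point if $j=r$. We have
$$2(\dim Y-\dim Y')=\dim\mathfrak m_1+2\dim\mathfrak m_2 .$$
The group $Q$ surjects onto $M'=\mathrm{Aut}^0(Y')$. It acts transitively on $\mathfrak m_2^\circ\times M'$, where $\mathfrak m_2^\circ$ is the open set of elements of rank $j$. These data are made explicit in 2.3–2.5.

Since $Q$ is the Jacobson–Morozov parabolic of every element of $\mathfrak m_2^\circ$, the proper morphism
$$M\times^Q(\mathfrak m_2\times Y')\to T^*Y\tag{2}$$
is an isomorphism over the covectors of rank $j$. For the same reason $M\times^Q\mathfrak m_2\to\mathfrak m$ is an embedding over $\mathfrak m_2^\circ$.

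### 2.2. The induction

A *stage* $\Sigma$ consists of:

- data $\mathcal P\to\mathcal B\supset\mathcal B^\circ$ as in Lemma 1.3;
- a cominuscule variety $Y$, possibly a point, with $M=\mathrm{Aut}^0(Y)$;
- a family $Z$ of sections of $\mathcal X=\mathcal P\times^MY$ whose images in $\mathcal B$ meet $\mathcal B^\circ$.

Let $B$, $F$ and $I$ be the pull-backs of $T_{\mathcal B/C}$, $\mathrm{ad}\,\mathcal P$ and $T_{\mathcal X/\mathcal B}$ by a general $z\in Z$. Put
$$w(\Sigma)=\mathrm{cl}(B)+\chi(I).$$

If $h^1(I)\neq0$, we define the next stage $\Sigma'$. Let $Z'$ be the variety of pairs $(z,\varphi)$ with $z$ general and $\varphi\in H^0(I^\vee\otimes K)$. By Serre duality,
$$\dim Z'=\dim Z+h^1(I).$$
Let $j\ge1$ be the rank of a general $\varphi$ at a general point of $C$, and take $Q$, $Y'$, $M'$ as in 2.1. Let $\mathcal B'$ be the total space of the vector bundle $(\mathcal P\times^Q\mathfrak m_2)\otimes K$ on $\mathcal P/Q$. Let $\mathcal P'$ be the pull-back to $\mathcal B'$ of $\mathcal P\times^QM'$.

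Define $\mathcal B'^\circ$ as the locus over $\mathcal B^\circ$ given by $\mathfrak m_2^\circ$. The transitivity assumption holds there, because $Q$ is transitive on $\mathfrak m_2^\circ\times M'$. By (2), a general pair $(z,\varphi)$ lifts uniquely to a section of $\mathcal X'=\mathcal P'\times^{M'}Y'$, and this section determines the pair. We have thus obtained a stage.

There is an exact sequence $0\to D\to B'\to B\to0$, where $D$ is the pull-back of $T_{\mathcal B'/\mathcal B}$. The map $M\times^Q\mathfrak m_2\to\mathfrak m$ gives an injection $D\to F\otimes K$. Hence
$$\eta(B')\le\eta(B)+\eta(F\otimes K).\tag{3}$$
The rank of $Y$ drops at each step, so the sequence $\Sigma,\Sigma',\dots$ is finite.

**Lemma 2.2.** *We have $\dim Z\le\eta(B)+\max\big(w(\Sigma),w(\Sigma'),\dots\big)$.*

*Proof.* The fibres of the projection from $Z$ to the sections of $\mathcal B$ have dimension at most $h^0(I)$. Lemma 1.3 gives
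$$\dim Z\le w(\Sigma)+\eta(B)-\eta(F\otimes K)+h^1(I).$$
This suffices if $h^1(I)=0$. Otherwise substitute $h^1(I)=\dim Z'-\dim Z$, and apply (3) and the induction hypothesis to $\Sigma'$. The terms $\eta(F\otimes K)$ cancel, and we get
$$2\dim Z\le 2\eta(B)+w(\Sigma)+\max\big(w(\Sigma'),\dots\big).\qquad∎$$

Now take $Z$ as in Proposition 2.1, with $G=\mathrm{Aut}^0(X)$. Start from the stage $\Sigma_0$ given by $\mathcal B=C$, $\mathcal P=C\times G$ and $Y=X$. Here $B=0$ and $F$ is trivial, so the next stage has $\eta(B')=0$ by (3). Lemma 2.2 gives
$$\dim Z+b\le\max_{i\ge1}w(\Sigma_i).$$
Fix $i\ge1$ and let $J$ be the sum of the ranks used up to stage $i$. It is enough to prove that $w(\Sigma_i)-\mathrm{vd}\le2\theta_J$.

At each step, denote also by $\mathfrak m_s$ the associated bundles on $C$, and put
$$\Delta=\deg\mathfrak m_1+(g-1)\,\mathrm{rk}\,\mathfrak m_1 .$$
The bracket with $\varphi$ is a generically invertible map $\mathfrak m_1^\vee=\mathfrak m_{-1}\to\mathfrak m_1\otimes K$, so $\Delta\ge0$. The bundle $D$ has graded pieces $\mathfrak m_1^\vee$, $\mathfrak m_2^\vee$ and $\mathfrak m_2\otimes K$. Therefore
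$$\mathrm{cl}(D)=(g+1)(\dim Y-\dim Y')-\Delta/2 .$$
Write $Y$ and $I$ for the data of $\Sigma_i$. Summing over the steps, we obtain
$$w(\Sigma_i)-\mathrm{vd}=2g\,\mathrm{codim}_XY-\Gamma,\qquad\Gamma=c_1(X)d-\deg I+\tfrac12\sum\Delta .\tag{4}$$
If $J=r$, then $Y$ is a point and (4) is at most $2\theta_r$. We treat $J<r$ case by case.

### 2.3. Grassmann varieties

Let $S\subset\mathcal O_C^n$ be the subbundle defined by $f$. The steps produce subbundles $S_1\subset\dots\subset S_i\subset S\subset H_i\subset\dots\subset H_1$, starting from $S_0=0$ and $H_0=\mathcal O_C^n$.

At step $t$, the bundles $S_t/S_{t-1}$ and $H_{t-1}/H_t$ have the same rank $j_t$. Let $-a_t$ and $b_t$ be their degrees. Then
$$\mathfrak m_1=\mathrm{Hom}(H_t/S_t,S_t/S_{t-1})\oplus\mathrm{Hom}(H_{t-1}/H_t,H_t/S_t).$$
The field $\varphi$ is a generically invertible map $H_{t-1}/H_t\to (S_t/S_{t-1})\otimes K$. So $\delta_t=j_t(2g-2)-a_t-b_t\ge0$, and
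$$\Delta=\mathrm{rk}(H_t/S_t)\,\delta_t\ge(n-2J)\delta_t\ge2(k-J)\delta_t .$$
Let $a$, $b$, $\delta$ denote the sums over $t$. We have $a=-\deg S_i\ge0$, since $S_i$ lies in a trivial bundle. As $I=\mathrm{Hom}(S/S_i,H_i/S)$ and $n-k\ge k$,
$$\Gamma\ge2Jd+(n-k-J)a+(k-J)(b+\delta)\ge2Jd+(k-J)J(2g-2).$$
Since $\mathrm{codim}_XY=J(n-J)$, formula (4) is at most $2\theta_J$.

### 2.4. Maximal orthogonal Grassmann varieties

Here $f$ defines an isotropic subbundle $S\subset\mathcal O_C^{2n}$ of degree $-2d$. The steps produce $S_1\subset\dots\subset S_i\subset S$, where $S_t/S_{t-1}$ has rank $2j_t$ and degree $-a_t$. We have $\mathfrak m_2=\Lambda^2(S_t/S_{t-1})$ and $\mathfrak m_1=(S_t/S_{t-1})\otimes(S_t^\perp/S_t)$.

The Pfaffian of $\varphi$ gives $\delta_t=j_t(2g-2)-a_t\ge0$, and $\Delta=\mathrm{rk}(S_t^\perp/S_t)\delta_t\ge2(n-2J)\delta_t$. The bundle $I=\Lambda^2(S/S_i)^\vee$ has degree $(n-2J-1)(2d-a)$. Hence
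$$\Gamma\ge4Jd+(n-2J-1)(a+\delta)=4Jd+(n-2J-1)J(2g-2).$$
Since $\mathrm{codim}_XY=J(2n-2J-1)$, formula (4) is at most $2\theta_J$.

### 2.5. Quadrics, the Cayley plane and the Freudenthal variety

In the remaining cases each $Q$ is a maximal parabolic subgroup. Let $\varpi$ be the fundamental weight of $X$, so that the associated line bundle on $C$ has degree $-d$. For a step of rank $j$, let $-e$ be the degree associated with the character $\gamma=\gamma_1+\dots+\gamma_j$ of $Q$.

Evaluating characters on $\sum\gamma_i^\vee$ shows that $\det\mathfrak m_1=\frac{\dim\mathfrak m_1}{2j}\gamma$. Thus
$$\Delta=\frac{\dim\mathfrak m_1}{2j}\,\delta,\qquad\delta=j(2g-2)-e\ge0 .$$
The canonical character of $Y'$ vanishes on $\sum\gamma_i^\vee$, so it equals $c_1(Y')(\varpi-\gamma/2)$. Now let $e$ and $\delta$ denote the sums over the steps. Then $\deg I=c_1(Y)(d-e/2)$, and we have the following data.

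| $X$ | $J$ | $Y$ | $c_1(Y)$ | $\mathrm{codim}_XY$ | $\dim\mathfrak m_1$ | $\sum\Delta$ |
|---|---|---|---|---|---|---|
| $\mathbb Q_n$ | 1 | $\mathbb P^1$ | 2 | $n-1$ | $2(n-2)$ | $(n-2)\delta$ |
| $E_6/P_1$ | 1 | $\mathbb P^5$ | 6 | 11 | 20 | $10\delta$ |
| $E_7/P_7$ | 1 | $\mathbb Q_{10}$ | 10 | 17 | 32 | $16\delta$ |
| $E_7/P_7$ | 2 | $\mathbb P^1$ | 2 | 26 | 32 (one step), or 32 then 16 | $\ge8\delta$ |

In each row $\sum\Delta\ge c_1(Y)\delta$. Therefore
$$\Gamma\ge(c_1(X)-c_1(Y))d+c_1(Y)J(g-1).$$
Substituting in (4) gives the bound $2\theta_J$ in each row. This completes the proof of Proposition 2.1. ∎

### 2.6. The upper bounds

Let $Z$ be a component of $\mathbf{Hom}_d(C,X)$ and let $b$ be the general value of $h^1(f^*T_X)$ on it. Then $\dim Z\le\mathrm{vd}+b$. If $b>0$, adding this to Proposition 2.1 gives $\dim Z\le\mathrm{vd}+\max\theta_j$. This is the inequality of Theorem 0.2.

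The number $d(X,g)$ is the least $d$ with $\theta_1<0$. For $d\ge d(X,g)$ we have $\theta_j\le j\theta_1<0$ when $0<j<r$. We also have $\theta_r<0$, because $d(X,g)>2g\dim X/c_1(X)$. By Proposition 2.1, every irreducible family with $b>0$ then has dimension at most $\mathrm{vd}-2$. Proposition 1.1 gives the first part of Theorem 0.1.

**Corollary 2.3.** *Let $2\le k\le n-2$. The Quot scheme of subsheaves of $\mathcal O_C^n$ of rank $k$ and degree $-d$ is irreducible of dimension $\mathrm{vd}$ for $d\ge\max(k,n-k)g+\min(k,n-k)$.*

*Proof.* The quotients with torsion of length $\tau\in[1,d]$ form a family of dimension at most $\dim\mathbf{Hom}_{d-\tau}(C,X)+k\tau$. By Theorem 0.2 this exceeds $\mathrm{vd}$ by at most $\max_j\theta_j(d-\tau)-(n-k)\tau$. For $j<r$ the term is $\theta_j(d)-(n-k-j)\tau<0$. For $j=r$ it is affine in $\tau$ and negative at $\tau=0$ and $\tau=d$. So these families contain no component. ∎

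## 3. Optimality

### 3.1. Families on hyperelliptic curves

Let $\pi:C\to\mathbb P^1$ be a double cover with involution $\iota$. For $d$ even, the morphisms factoring through $\pi$ form a family of dimension
$$c_1(X)d/2+\dim X=\mathrm{vd}+\theta_r .\tag{5}$$

The other families come from a construction in [BKT, CMP]. The *distance* between two points of $X$ is the least degree of a connected rational curve joining them. Two points at distance $\rho$ lie in a unique translate of a homogeneous subvariety $X_\rho$. These translates are parametrised by a homogeneous space $F_\rho$.

The variety $X_\rho$ contains a product $(\mathbb P^1)^\rho$ defined by $\rho$ strongly orthogonal roots. Two points of this product which differ in every coordinate are at distance $\rho$. The sum of the roots of $T_{X_\rho}$ is $\dim X_\rho/\rho$ times the sum of these $\rho$ roots. The latter sum equals $2\varpi-\lambda$, for a weight $\lambda$ of $F_\rho$.

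For $\mathbb G(k,n)$ we have $\lambda=\varpi_{k-\rho}+\varpi_{k+\rho}$, and we use lines of $F_\rho$ along which the larger subspace moves. In the other cases $\lambda$ is the ample generator of $\mathrm{Pic}\,F_\rho$. Let $c$ be the anticanonical degree of a line of $F_\rho$, and put
$$D_\rho=c\,(d-\rho(g+1))+\dim F_\rho+(g+3)\dim X_\rho .$$

| $X$ | $X_\rho$ | $F_\rho$ | $c$ | $D_\rho-\mathrm{vd}$ |
|---|---|---|---|---|
| $\mathbb G(k,n)$, $0<\rho<k$ | $\mathbb G(\rho,2\rho)$ | $\mathrm{Fl}(k-\rho,k+\rho;n)$ | $n-k+\rho$ | $\theta_{k-\rho}$ |
| $\mathbb G_Q(n,2n)$, $0<v=n-2\rho<n$ | $\mathbb G_Q(2\rho,4\rho)$ | $\mathbb G_Q(v,2n)$ | $2n-v-1$ | $q(v)$ |
| $\mathbb Q_n$, $\rho=1$ | $\mathbb P^1$ | $\mathbb G_Q(2,n+2)$ | $n-1$ | $2g+1-d$ |
| $E_6/P_1$, $\rho=1$ | $\mathbb P^1$ | $E_6/P_3$ | 9 | $\theta_1$ |
| $E_6/P_1$, $\rho=2$ | $\mathbb Q_8$ | $E_6/P_6$ | 12 | $0$ |
| $E_7/P_7$, $\rho=1$ | $\mathbb P^1$ | $E_7/P_6$ | 13 | $15g+5-5d$ |
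| $E_7/P_7$, $\rho=2$ | $\mathbb Q_{10}$ | $E_7/P_1$ | 17 | $3g+2-d$ |

In the second row, $q(v)=(v-1)(\nu-v)/2$ with $\nu=n(g+1)-2d$.

**Proposition 3.1.** *In each row, if $d\ge\rho(g+1)$, there is a family of degree $d$ morphisms $f$, of dimension at least $D_\rho$, such that $f(x)$ and $f(\iota x)$ are at distance $\rho$ for general $x$.*

*Proof.* Put $e=d-\rho(g+1)$. Let $h:\mathbb P^1\to F_\rho$ be general of class $e$ times a line. These maps depend on $ce+\dim F_\rho$ parameters.

The map $h$ defines an $X_\rho$-bundle on $\mathbb P^1$; let $F$ be the adjoint bundle of its structure group $\mathrm{Aut}^0(X_\rho)$. The Kodaira–Spencer map to $H^1(F)$ is surjective, since $H^1(\mathbb P^1,\mathfrak g\otimes\mathcal O)=0$. As in Lemma 1.3, it lands in the image of $H^1(F^{\ge0})=0$. So $H^1(F)=0$, and all summands of $F$ have degree $-1$, $0$ or $1$. By Grothendieck's theorem the structure group reduces to a maximal torus. The $X_\rho$-bundle thus contains a fibre product of $\rho$ bundles $\mathbb P(\mathcal O\oplus\mathcal O(b))$ with $b\in\{0,1\}$.

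Split the ramification divisor of $\pi$ as $R+R'$, with degrees $g+1-b$ and $g+1+b$. Then $\mathcal O(R')\simeq\mathcal O(R)\otimes\pi^*\mathcal O(b)$. The equations of $R$ and $R'$ define a section of $\pi^*\mathbb P(\mathcal O\oplus\mathcal O(b))$. It is not $\iota$-invariant, and the relative tangent bundle has degree $2g+2$ on it.

Together these give a section $s$ of the $X_\rho$-bundle over $C$. The relative tangent bundle has degree $(2g+2)\dim X_\rho$ on $s$. The resulting morphism $f$ satisfies $2\deg f=\rho(2g+2)+2e$, so it has degree $d$. By Riemann–Roch, $s$ moves in a family of dimension at least $(g+3)\dim X_\rho$.

For nearby sections, $f(x)$ and $f(\iota x)$ remain at distance $\rho$. They determine $h(\pi(x))$, so $f$ determines $h$. ∎

### 3.2. Equality in Theorem 0.2

Let $d>0$ be even. By (5), the scheme is non-empty, and equality holds if the maximum is $\theta_0$ or $\theta_r$. Assume that it is neither.

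*Grassmann varieties.* Let $j$ be the largest index realising the maximum. We need $d\ge(k-j)(g+1)$. If $j\le k-2$, then $\theta_j>\theta_{j+1}$ gives $d\ge(n-k)g+k-2j\ge(k-j)(g+1)$. If $j=k-1$, note that
$$\theta_{k-1}-\theta_k=k-1-(n-k)g+(n/2-k+1)d$$
is non-positive for $d\le g$. So $d\ge g+1$.

*Maximal orthogonal Grassmann varieties.* We have $\theta_j=q(2j+1)$ for $j<r$, and $\theta_r=q(n)$. If $n$ is even, then $\nu$ is even, and the symmetry $q(v)=q(\nu+1-v)$ exchanges parities. So for any $n$, the maximum of the $\theta_j$ is the maximum of $q(v)$ over $1\le v\le n$ with $v\equiv n \bmod 2$. Let $v<n$ be the largest value realising it. Then $q(v)>q(v+2)$ gives $\nu\le2v\le v(g+1)$, which is the condition $d\ge\rho(g+1)$.

*Quadrics.* The only case is $d=2g$. The maximum is $1$, attained for $\rho=1$.

*The Cayley plane.* The inequality $\theta_1>\theta_2$ forces $d\ge g+1$, and we take $\rho=1$.

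*The Freudenthal variety.* The only cases are $d=3g-1$, $3g$, $3g+1$. The maxima are $10$, $5$, $1$, attained for $\rho=1$, $1$, $2$.

This completes the proof of Theorem 0.2. ∎

### 3.3. The last bad degree

Let $d=d(X,g)-1$, of any parity. Proposition 3.1 gives a family of dimension greater than $\mathrm{vd}$ in the following cases:

- $\mathbb Q_n$, with $\rho=1$;
- $E_7/P_7$, with $\rho=2$;
- $E_6/P_1$ when $3\nmid g$, with $\rho=1$;
- $\mathbb G_Q(n,2n)$ when $\nu=4$, with $v\in\{2,3\}$ of the parity of $n$.

If $X=E_6/P_1$ and $3\mid g$, then $d\ge2g+2$, so the families $\rho=1$ and $\rho=2$ both exist. If $X=\mathbb G_Q(n,2n)$ and $\nu\ne4$, then $\nu=3$, with $n$ odd and $g$ even. The families $v=3$ and $v=1$ then both exist. In these two cases, the family with the smaller distance has dimension at least $\mathrm{vd}$, and its closure does not contain the other. So the scheme is not irreducible of dimension $\mathrm{vd}$.

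Finally let $X=\mathbb G(k,n)$, let $C$ be arbitrary, and let $d=(n-k)g+k-1$. Recall that $C$ has a base point free line bundle of every degree at least $g+1$. A direct sum of $k-1$ pencils gives a degree $d$ morphism to $\mathbb G(k-1,n-1)$ whose subbundle has no global section. Its deformations, together with the choice of a constant line, give a family of morphisms with $h^0(S)=1$. This family has dimension at least
$$(n-1)+(n-1)d-(k-1)(n-k)(g-1)=\mathrm{vd}.$$
On the other hand, $d\ge(g+2)+(k-2)(g+1)$. So one base point free net and $k-2$ base point free pencils give a quotient of $\mathcal O_C^{2k-1}$ of rank $k-1$ and degree $d$. Its kernel $S$ has rank $k$ and $h^0(S)=0$, so it is not in the closure of the first family. This completes the proof of Theorem 0.1. ∎

## 4. Isotropic Grassmann varieties and adjoint varieties

For the spaces of Table 2, the varieties $Y'$ of Section 2 need not be homogeneous. We replace the induction by a single estimate, at the cost of a bounded error.

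### 4.1. An estimate from one orbit

Assume that $P$ has finitely many orbits on the cotangent space $\mathfrak n$. For each orbit $\mathcal O$, fix a $P\times\mathbb G_m$-equivariant resolution $W\to\overline{\mathcal O}$ which is an isomorphism over $\mathcal O$.

Let $Z\subset\mathbf{Hom}_d(C,X)$ be irreducible and $G$-stable, with $H^1(f^*T_X)\ne0$ for general $f\in Z$. Put $T=f^*T_X$ and $\Omega=T^\vee$. Let $\Omega'\subset\Omega$ be the Harder–Narasimhan term with slopes $>-2g$. It is non-zero by Serre duality.

Let $U$ be the total space of $\Omega'$, with $\mathbb G_m$ acting by scalars. We consider $\mathbb G_m$-equivariant bundles on $U$, defined outside codimension two, and their invariant sections. An equivariant line bundle has the form $L\otimes\xi^a$ with $L\in\mathrm{Pic}\,C$, and its sections form $H^0(C,\mathrm{Sym}^a\Omega'^\vee\otimes L)$. We set
$$\deg(L\otimes\xi^a)=\deg L+2ga .$$
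This defines $\deg$ and $\mathrm{cl}$ for all such bundles.

In characteristic zero, tensor products of semistable bundles are semistable. So for a bundle $V$ on $C$ and a line bundle $\mathcal L$ on $U$,
$$\text{a non-zero map } V\to\mathcal L \text{ forces } \deg\mathcal L\ge\mu_{\min}(V).\tag{6}$$
In particular, a line bundle with a non-zero section has non-negative degree.

The tautological section $\varphi$ of $\Omega\otimes\xi$ takes its general values in some orbit $\mathcal O\neq0$. Outside codimension two it lifts to $G\times^PW$. Let $\mathcal T$ be the pull-back to $U$ of the relative tangent bundle of $G\times^PW\to X$.

**Proposition 4.1.** *We have $\dim Z\le\mathrm{vd}+\frac12\deg\mathcal T+\dim\mathcal O-1$.*

*Proof.* The pair $(f,\Omega')$ is a morphism from $C$ to a Grassmann bundle of $\Omega_X$, and it varies algebraically with general $f$. Let $V$ be the subsheaf of the pulled back tangent bundle generated by $T_fZ$. Since $Z$ is $G$-stable, we have an exact sequence
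$$0\to R\to V\to T\to0,\qquad R\subset\mathrm{Hom}(\Omega',\Omega/\Omega').$$
The space $T_fZ$ injects into $H^0(T)$, hence into $H^0(V/R^{\ge-2})$. By Lemma 1.2,
$$\dim Z\le\mathrm{cl}(T)+\eta(T)+\mathrm{cl}(R/R^{\ge-2})=\mathrm{vd}+g\,\mathrm{rk}\,\Omega'+\tfrac12\deg\Omega'+\mathrm{cl}(R/R^{\ge-2}).$$

The relative tangent bundle of $U\to C$ is $\Omega'\otimes\xi$, and it is a subbundle of $\mathcal T$. Put $\bar R=\mathcal T/(\Omega'\otimes\xi)$. The lift of $\varphi$ to $G\times^PW$ exists in the family over $Z$, outside a subset which has codimension two in the general fibre $U$. Differentiating this lift shows that evaluation at $\varphi$, from $R$ to $(\Omega/\Omega')\otimes\xi$, factors through $\bar R$.

The map $R\to\bar R$ is generically surjective. Indeed, the kernel of $\mathfrak g\otimes\mathcal O_C\to T$ maps to $R$, and its action on $\varphi$ spans the tangent space of $\mathcal O$.

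Apply (6) to $\Lambda^{\mathrm{rk}\bar R}R\to\det\bar R$. It shows that $\deg\bar R$ is at least the sum of the $\mathrm{rk}\,\bar R$ smallest slopes of $R$. By (1),
$$\mathrm{cl}(R/R^{\ge-2})\le\mathrm{cl}(\bar R)=\mathrm{cl}(\mathcal T)-\tfrac12\deg\Omega'-(g+1)\,\mathrm{rk}\,\Omega'.$$
Hence $\dim Z\le\mathrm{vd}+\mathrm{cl}(\mathcal T)-\mathrm{rk}\,\Omega'$. ∎

Write $\sigma=\sigma(X)$. In each case we shall find $c'>0$ such that
$$\deg\mathcal T\le c'(\sigma g-d)\qquad\text{and}\qquad\dim\mathcal O\le c'\sigma.\tag{7}$$
For $d>\sigma(g+2)$, Proposition 4.1 then gives $\dim Z<\mathrm{vd}-1$. The first part of Theorem 0.3 follows by Proposition 1.1.

### 4.2. Classical types

Put $\epsilon=1$ in the orthogonal case and $\epsilon=-1$ in the symplectic case. Write $\Lambda^2_\epsilon$ for $\Lambda^2$ and $\mathrm{Sym}^2$ respectively. Put
$$\sigma_1=k+m-\frac{1+\epsilon}2,\qquad\sigma_2=\frac{k(k+m-\epsilon)}{m-2\epsilon}.$$
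Then $\sigma=\max(\sigma_1,\sigma_2)$ if $m>0$, and $\sigma=\sigma_1$ if $m=0$.

**Orbits.** At a point $S\in X$, with $N=S^\perp/S$, we have $\mathfrak n=(S\otimes N)\oplus\Lambda^2_\epsilon S$. Let $(A,B)\in\mathfrak n$. Let $S_0\subset S_1$ be the images of $AA^t$ and $A$, of dimensions $a$ and $\ell=a+i$. The radical $N_0$ of the image of $A^t$ has dimension $i$, and $a+2i\le m$.

The unipotent radical of $P$ changes $B$ by an arbitrary element of $S_1\cdot S$. Let $S_2/S_1$ be the image of the class of $B$ in $\Lambda_\epsilon^2(S/S_1)$. Let $p$ be its dimension, and put $q=k-\ell-p$.

By Witt's theorem there are finitely many orbits, classified by $(a,i,p)$ up to the choice of a family of maximal isotropic subspaces of $N$. We take $W=P\times^{P'}\mathfrak a$, where $P'$ is the stabiliser of $S_0,S_1,S_2,N_0$ and
$$\mathfrak a=(S_0\otimes N_0^\perp+S_1\otimes N_0)\oplus(S_1\cdot S+\Lambda^2_\epsilon S_2).$$
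We have
$$\dim\mathfrak a=a(m-i)+i^2+\tfrac12k(k-\epsilon)-pq-\tfrac12q(q-\epsilon).$$

**Degrees.** These subspaces define bundles on $U$. Let $-\alpha,-\beta,-\gamma,-\zeta$ be the degrees of $S_0$, $S_1/S_0$, $S_2/S_1$, $S/S_2$, so that $\alpha+\beta+\gamma+\zeta=d$. Let $y=\deg N_0$ and $t=2g$.

The components of $\varphi$ have non-zero determinants. Also $S_0$, $S_1$ and the preimage of $N_0$ in $S^\perp$ are subbundles of a trivial bundle. By (6),
$$\alpha\le at,\quad\beta\le y+it,\quad2\gamma\le pt,\qquad\alpha\ge0,\quad\alpha+\beta\ge0,\quad y\le d.\tag{8}$$

The bundle $\mathcal T$ is an extension of the tangent bundle of $P/P'$ by $\mathfrak a\otimes\xi$. Its degree is $t\dim\mathfrak a$ plus the following four terms:

- $-(m-i)\alpha-i\beta+\ell y$, from the first summand of $\mathfrak a$;
- $-(k-\epsilon)d+q\gamma+(p+q-\epsilon)\zeta$, from the second summand;
- $(k-a)\alpha+(p+q-a)\beta+(q-\ell)\gamma-(\ell+p)\zeta$, from the flag in $S$;
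- $-(m-i-\epsilon)y$, from $N_0\subset N$.

Their sum is
$$(i-a+\epsilon-m)\alpha-(2\ell-\epsilon)\beta+(q+\epsilon-2\ell-p)\gamma-(2\ell+p)\zeta+(\ell+i+\epsilon-m)y .$$

We introduce an integer $u$. If $q>0$, put $u=\ell+p$. If $q=0$, so that $\zeta=0$, we may take $u=k-\epsilon$; in the orthogonal case we may also take $u=\ell+p=k$. Put $c=u+\ell$ and $\kappa=u+i+2\epsilon-m$.

Add and subtract $cd=c(\alpha+\beta+\gamma+\zeta)$. The term in $\zeta$ disappears. The coefficient of $\gamma$ becomes $q+\epsilon\ge0$ if $u=\ell+p$, and $0$ otherwise. Using $2\gamma\le pt$, we get for each choice of $u$
$$\deg\mathcal T\le-cd+g\big(2a(m-i)+2i^2+kc-\ell(u+\epsilon)\big)+\Phi,$$
where
$$\Phi=(\kappa+i-\epsilon)\alpha+(u-\ell+\epsilon)\beta+(\ell+i+\epsilon-m)y .$$

If $i=0$, choose $u\ge\ell+p$. If $i\ge1$, we can choose $u$ so that Case 2 or Case 3 below holds. This needs checking only for $q=0$ and $\epsilon=1$: take $u=k-1$ if this gives $\kappa\ge0$, and $u=k$ otherwise.

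*Case 1: $i=0$ and $u\ge\ell+p$.* Here $\beta=y=0$ and $a=\ell$, so $\Phi\le\max(0,u+\epsilon-m)\ell t$. Thus
$$\deg\mathcal T\le-cd+g\big(kc+\ell\max(2m-u-\epsilon,\,u+\epsilon)\big).$$
We have $\ell\le c/2$ and $u\ge1$. If the first term of the maximum is at least the second, the bracket is at most $c\sigma_1$. Otherwise $u+\epsilon>m$, and the bracket is at most $c(k+\ell)\le c(k+m)$. This equals $c\sigma_1$ if $\epsilon=-1$. If $\epsilon=1$, then $k\ge u\ge m$, which gives $k+m\le\sigma_2$.

*Case 2: $i\ge1$, $\kappa\le0$ and $u\ge\ell+p$.* The coefficient of $y$ in $\Phi$ is non-positive. For $\epsilon=-1$ this follows from $\ell+i\le m$, and for $\epsilon=1$ the coefficient equals $\kappa-(u-\ell+1)$. Use successively $y\ge\beta-it$, $\beta\ge-\alpha$ and $\alpha\le at$ from (8). This gives $\Phi\le t\big((i-\epsilon)a+(m-\ell-i-\epsilon)i\big)$, and hence
$$\deg\mathcal T\le-cd+g\big(kc+\ell(2m-2i-u-3\epsilon)\big)\le c(\sigma_1g-d).$$

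In Cases 1 and 2, counting the parameters of $A$ and then of $B$ gives
$$\dim\mathcal O\le\ell(k+m-\ell)+(\ell+p)k\le c\sigma_1 .$$
So (7) holds with $c'=c$.

*Case 3: $i\ge1$, $\kappa\ge0$ and $u\le k-\epsilon$.* The coefficient of $\beta$ in $\Phi$ is non-negative. For $\epsilon=1$ this follows from $u\ge\ell-1$, and for $\epsilon=-1$ the coefficient equals $\kappa+(m+1-\ell-i)$. Use $\beta\le y+it$, $y\le d$ and $\alpha\le at$. This gives $\Phi\le\kappa d+t\big((\kappa+i-\epsilon)a+(u-\ell+\epsilon)i\big)$, and hence
$$\deg\mathcal T\le-(m+a-2\epsilon)d+g\big(kc+\ell(u+\epsilon)\big).$$
The bracket is at most
$$k(k-\epsilon+2\ell)\le k(k+m+a-\epsilon)\le(m+a-2\epsilon)\sigma_2 .$$
Also $\dim\mathcal O\le\dim X\le k(k+m-\epsilon)$. So (7) holds with $c'=m+a-2\epsilon$.

### 4.3. Adjoint varieties of types $F_4$, $E_6$, $E_7$, $E_8$

Put $a=1,2,4,8$ respectively. Then $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$, with summands of dimensions $6a+8$ and $1$, and $c_1(X)=3a+5$. The bracket is a symplectic form on $\mathfrak g_1$. So the non-zero $P$-orbits are $\mathfrak g_2\setminus0$ and the preimages of the non-zero orbits of the Levi subgroup $L$ in $\mathfrak g_1$.

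There are four of the latter, of dimensions $3a+4$, $5a+5$, $6a+7$ and $6a+8$; see [LM]. The closures of the first three are resolved by bundles $L\times^Q\mathfrak a_1$, with $Q$ a maximal parabolic subgroup of $L$. The table gives the weights, with multiplicities, for the grading of the semisimple part of $L$ that defines $Q$.

| dimension | weights of $\mathfrak a_1$ | weights of $T_{L/Q}$ | relative invariant on the lowest piece of $\mathfrak a_1$ |
|---|---|---|---|
| $3a+4$ | $3$ | $(-2)^{3a+3}$ | linear |
| $5a+5$ | $1^{a+4}$ | $(-1)^{4a},\,-2$ | quadratic |
| $6a+7$ | $3,\ 1^{3a+3}$ | $(-2)^{3a+3}$ | cubic |

On $U$, the bundle $\mathfrak g_2\otimes\xi$ has degree $2g-d$, and $\mathfrak g_1\otimes\xi$ has slope $s=2g-d/2$. There is a number $z$ such that a piece of weight $x$ has slope $s-xz$ in $\mathfrak a_1\otimes\xi$ and slope $-xz$ in $T_{L/Q}$.

The relative invariant does not vanish on $\varphi$. By (6), this gives $3z\le s$ in the first row and $z\le s$ in the other two. The degree of $\mathfrak a_1\otimes\xi$ plus that of $T_{L/Q}$ is therefore, in the three rows,
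$$s+(6a+3)z\le(2a+2)s,\qquad(a+4)s+(3a-2)z\le(4a+2)s,\qquad(3a+4)s+3az\le(6a+4)s .$$

For the five non-zero $P$-orbits, in increasing order of dimension, we obtain
$$\deg\mathcal T\le\lambda s+2g-d,\qquad\lambda=0,\ 2a+2,\ 4a+2,\ 6a+4,\ 6a+8 .$$
With $c'=\lambda/2+1$, the right-hand side equals $c'\big(\tfrac{4(\lambda+1)}{\lambda+2}g-d\big)$. The fraction increases with $\lambda$ and equals $\sigma$ for $\lambda=6a+8$. The orbits have dimensions $1$, $3a+5$, $5a+6$, $6a+8$, $6a+9$, each at most $3c'\le c'\sigma$. This proves (7).

### 4.4. Lower bounds

For the adjoint varieties of 4.3, take $C$ hyperelliptic and $d$ even. The family (5) has dimension greater than $\mathrm{vd}$ as soon as $d<\sigma g$.

In classical types, let $Y\subset X$ be a homogeneous subvariety of Picard number one which contains a line. For $d\ge g+1$ the scheme $\mathbf{Hom}_d(C,Y)$ is non-empty. Its expected dimension exceeds $\mathrm{vd}$ when
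$$d<(g-1)\,\frac{\mathrm{codim}_XY}{c_1(X)-c_1(Y)} .$$
For the variety of subspaces containing a fixed isotropic line, the fraction is $\sigma_1$. For $m>0$, take next $Y=\mathbb G(k,\lfloor n/2\rfloor)$. The fraction is then $\sigma_2$ if $n$ is even, and $k(k+m)/(m-1)\ge\sigma_2/2$ if $n$ is odd. In the orthogonal case, $\sigma=\sigma_1$ exactly when $3k\le n-2$. This completes the proof of Theorem 0.3. ∎
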